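\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\MTh}{\operatorname{MTh}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\R}{\mathbb R}
\newcommand{\Pow}{\mathcal P}
\newcommand{\cc}{\mathfrak c}

\begin{document}

\title{The monadic theory of order under Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{monadic order, real line, stationary reflection, Cohen forcing}

\begin{abstract}
Shelah conjectured in 1975 that the monadic theory of the real order and the
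full second-order theory of the continuum are recursive in each other. Gurevich
proved this under $V=L$. We prove it from Martin's Maximum, and also from
Woodin's principle $\varphi_{AC}$. Under Martin's Maximum the monadic theory of
$\omega_2$ is likewise as complex as it can be, so the monadic theories of the
real line and of $\omega_2$ are recursively isomorphic. We do not obtain the
conjecture in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

In monadic logic one may quantify over the elements of a structure and over its
subsets. Full second-order logic also has quantifiers over relations of every
arity. Write $\MTh(M)$ for the monadic theory of a linear order $M$, and
$\Th^2(\lambda)$ for the set of sentences of pure second-order logic true in a
set of power $\lambda$. If second-order logic describes $M$ up to isomorphism,
then $\MTh(M)$ is recursive in $\Th^2(|M|)$. We ask whether the converse holds
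for the real line $\R$ and for $\omega_2$.

\[{\rm Contents}\]
\begin{enumerate}
\item[(0)] Introduction
\item[(1)] Patterns of stationary reflection
\item[(2)] The ground model in a Cohen extension
\item[(3)] The monadic theory of $\omega_n$
\item[(4)] The monadic theory of the real order
\end{enumerate}

We begin with earlier work. B\"uchi \cite{Bu62,BS73} decided the monadic
theories of $\omega$ and $\omega_1$, and Rabin \cite{Ra69} that of the countable
orders. Shelah \cite{Sh75} gave a uniform treatment of these results and found
two places where they stop, namely $\R$ and $\omega_2$.

For $\R$ he proved undecidability from CH. His Conjecture 7D says that
$\MTh(\R)$ and $\Th^2(2^{\aleph_0})$ are recursive in each other. Gurevich
\cite{Gu79} proved the conjecture under $V=L$. Gurevich and Shelah \cite{GS82}
removed CH from the undecidability theorem. In \cite{GS84} they observed that
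their interpretations, which are Boolean valued, describe the extension of the
universe by a Cohen real. Shelah \cite{Sh88} then showed in ZFC that the
second-order theory of the continuum \emph{of that extension} is recursive in
$\MTh(\R)$; see also \cite[\S2]{Sh00}. Boolean values cannot simply be avoided,
as $\MTh(\R)$ does not interpret arithmetic in the ordinary sense \cite{GS89}.
So these results give 7D when the universe has the same theory as its Cohen
extension, or can be recognized inside it, as $L$ can. Under a forcing axiom the
first alternative fails, because a Cohen real destroys Martin's Axiom, and there
is no canonical inner model to supply the second. Recent work has concerned the
restriction of the quantifiers to Borel sets, which is decidable on $\R$
\cite{Ma24} and undecidable on the binary tree \cite{Bo26}.

For $\omega_2$, Shelah showed that the theory depends on set theory. Starting
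from a weakly compact cardinal, Gurevich, Magidor and Shelah \cite{GMS83}
constructed models in which $\MTh(\omega_2)$ has any prescribed degree, and a
model in which it interprets $\Th^2(\aleph_2)$. Lifsches and Shelah \cite{LS92}
made it arbitrarily complicated without large cardinals.

We determine the complexity of both theories under Martin's Maximum (MM).

\begin{theorem}\label{0.1}
{\rm (MM)} The following sets of sentences are recursively isomorphic:
\begin{enumerate}
\item[(A)] the monadic theory of the real order;
\item[(B)] the monadic theory of $\omega_2$;
\item[(C)] the full second-order theory of $2^{\aleph_0}$, or equivalently true
third-order arithmetic.
\end{enumerate}
\end{theorem}

Only a small part of MM is used. The reflection principle $F(\lambda)$ and
Woodin's $\varphi_{AC}$ are stated in Section 1. The main result is the
following.

\begin{theorem}\label{0.2}
Conjecture 7D of \cite{Sh75} holds, with many-one reductions, under each of
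these hypotheses:
\begin{enumerate}
\item[(I)] $F(\omega_2)$ and $2^{\aleph_0}\geq\aleph_2$;
\item[(II)] $\varphi_{AC}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{0.3}
If $2\leq n<\omega$ and $F(\omega_n)$ holds, then $\MTh(\omega_n)$ and
$\Th^2(\aleph_n)$ are many-one equivalent.
\end{theorem}

For Theorem \ref{0.2} we show that the reals of the ground model have a
definition without parameters in the Cohen extension. Laver \cite{La07} and
Woodin proved that a ground model is always definable from a parameter; see
\cite{GJ14} for limits on the size of that parameter. A parameter is of no use
here, since a sentence cannot name it. Our definition starts from the coding of
sets by the ordinals at which the parts of a stationary partition reflect. This
coding is due to Foreman, Magidor and Shelah \cite{FMS88}, and $\varphi_{AC}$ is
Woodin's variant of it. It too needs a parameter, the partition. The new point
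is that \emph{every} partition in the Cohen extension codes all the old reals,
while an old partition codes no others. So the parameter can be removed by a
universal quantifier. We then pass from reals to sets of reals by the
approximation property of Hamkins \cite{Ha03}.

The proof of Theorem \ref{0.3} follows the idea of \cite{GMS83}: stationary sets
serve as elements, and common reflection points serve as tuples. What we add is
that no special model has to be built.

These results fall short of 7D in ZFC, and also of 7D from CH alone. Remark
\ref{2.7} shows that the definability theorem behind them is not provable from
either. We leave the following open.

\begin{conjecture}\label{0.4}
The Proper Forcing Axiom implies 7D.
\end{conjecture}

\section{Patterns of stationary reflection}

\begin{notation}
We write $\cc$ for $2^{\aleph_0}$. For regular $\lambda\geq\omega_2$ and $i<2$,
let $S^\lambda_i=\{\alpha<\lambda:\cf(\alpha)=\omega_i\}$. A club is a closed
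unbounded set. A set $X$ of ordinals \emph{reflects at} $\delta$, where
$\cf(\delta)=\omega_1$, if $X\cap\delta$ is stationary in $\delta$.
\end{notation}

\begin{definition}\label{1.2}
\begin{enumerate}
\item An ordinal $\delta$ \emph{fits} a family $\{T_j:j\in J\}$ of sets of
ordinals if $\cf(\delta)=\omega_1$, every $T_j$ reflects at $\delta$, and
$\bigcup_jT_j$ includes a club of $\delta$.
\item $F(\lambda)$ is the statement that every family $\{T_n:n<\omega\}$ of
pairwise disjoint stationary subsets of $S^\lambda_0$ is fitted by some
$\delta<\lambda$.
\end{enumerate}
\end{definition}

This is a form of the strong Friedman property. We quote the following.

\begin{theorem}[Foreman, Magidor and Shelah \cite{FMS88}; see also \cite{FJ98}]
\label{1.3}
Assume MM. Then $\cc=\aleph_2$. Moreover, let $\lambda\geq\omega_2$ be regular,
let $T_n$ $(n<\omega)$ be pairwise disjoint stationary subsets of $S^\lambda_0$,
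and let $L_n$ $(n<\omega)$ partition $\omega_1$ into stationary sets. Then there
is an increasing continuous $f:\omega_1\to\lambda$ with $f[L_n]\subseteq T_n$
for all $n$.
\end{theorem}

The supremum of such an $f$ fits $\{T_n:n<\omega\}$. So MM implies $F(\lambda)$
for every regular $\lambda\geq\omega_2$.

\begin{lemma}\label{1.4}
Assume $F(\lambda)$. If $k\geq1$ and $T_1,\dots,T_k$ are pairwise disjoint
stationary subsets of $S^\lambda_0$, then the ordinals that fit
$\{T_1,\dots,T_k\}$ form a stationary subset of $\lambda$.
\end{lemma}

\begin{proof}
Let $C$ be a club of $\lambda$. Split $T_k\cap C$ into $\aleph_0$ stationary
sets. Apply $F(\lambda)$ to these together with the sets $T_l\cap C$ for $l<k$.
The resulting $\delta$ fits $\{T_1,\dots,T_k\}$. It is a limit of members of
$C$, so it lies in $C$.
\end{proof}

For $\omega_1\leq\gamma<\omega_2$ choose a bijection $\pi:\omega_1\to\gamma$,
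and let $f_\gamma(\alpha)=\otp\pi[\alpha]$. Two choices of $\pi$ give functions
that agree on a club. For $S\subseteq\omega_1$ let
\[
\tilde S=\{\gamma:\ \omega_1\leq\gamma<\omega_2
\text{ and } f_\gamma^{-1}[S]\text{ includes a club of }\omega_1\}.
\]

\begin{definition}[Woodin \cite{Wo10}]\label{1.5}
In ZFC, $\varphi_{AC}$ is the following statement. Let $S_n$ $(n<\omega)$ be
pairwise disjoint stationary subsets of $\omega_1$, and let $L_n$ $(n<\omega)$
partition $\omega_1$. Then there is an increasing continuous
$f:\omega_1\to\omega_2$ with $f[L_n]\subseteq\tilde S_n$ for all $n$.
\end{definition}

This principle concerns only $H(\omega_2)$, and we shall use it with no
assumption on the size of the continuum. To treat both hypotheses of Theorem
\ref{0.2} at once, we fix some notation.

\begin{notation}\label{1.6}
In case (I) let $\kappa=\omega_2$, $I=S^{\omega_2}_0$, and $S^*=S$ for
$S\subseteq I$. In case (II) let $\kappa=\omega_1$, $I=\omega_1$, and
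$S^*=\tilde S$. A subset of $I$ is called stationary if it is stationary in
$\kappa$.
\end{notation}

\begin{lemma}\label{1.7}
\begin{enumerate}
\item[(A)] {\rm (ZFC)} If $S\subseteq T\subseteq I$ then $S^*\subseteq T^*$. If
$S,T\subseteq I$ are disjoint, so are $S^*$ and $T^*$.
\item[(B)] Under the hypothesis of case {\rm (I)} or {\rm (II)} we have
$\kappa\leq\cc$. Moreover, whenever $S_n$ $(n<\omega)$ are pairwise disjoint
stationary subsets of $I$, some $\delta<\omega_2$ fits $\{S_n^*:n<\omega\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (A) is trivial in case (I), and in case (II) it holds because any two clubs
meet. In case (I), part (B) is the hypothesis. In case (II), apply Definition
\ref{1.5} with all the $L_n$ stationary, and let $\delta$ be the supremum of
$f$.
\end{proof}

\section{The ground model in a Cohen extension}

In this section $\mathbb C$ is Cohen forcing, $G\subseteq\mathbb C$ is generic
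over $V$, and $V[G]$ is the extension. All we use about $\mathbb C$ is that it
is countable. In particular, $V$ and $V[G]$ have the same cardinals, the same
cofinalities and the same value of $\cc$.

\begin{theorem}\label{2.1}
Suppose $V$ satisfies hypothesis {\rm (I)} or {\rm (II)} of Theorem \ref{0.2}.
Then $\Pow(\omega)^V$ and $\Pow(\Pow(\omega))^V$ are definable without
parameters in $(H(\cc^+),\in)^{V[G]}$. The defining formulas depend only on the
case.
\end{theorem}

The proof takes up the rest of the section. We first record a standard fact.

\begin{lemma}\label{2.2}
Let $\cf(\delta)>\omega$.
\begin{enumerate}
\item[(A)] Every club of $\delta$ in $V[G]$ includes a club of $\delta$ that
belongs to $V$.
\item[(B)] For $X\in V$, the statements ``$X$ includes a club of $\delta$'' and
``$X\cap\delta$ is stationary in $\delta$'' have the same truth values in $V$
and in $V[G]$.
\item[(C)] For $S\subseteq I$ in $V$, the set $S^*$ is the same in $V$ and in
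$V[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Let $p\in G$ force that $\dot C$ is a club of $\delta$, and let
$C'=\{\alpha:p\Vdash\alpha\in\dot C\}$. This set is closed. For $\alpha<\delta$,
the least member of $\dot C$ above $\alpha$ has only countably many possible
values below the condition $p$. They are bounded by some $g(\alpha)<\delta$.
Every limit ordinal $\beta<\delta$ closed under $g$ belongs to $C'$, so $C'$ is
unbounded.

Part (B) follows from (A). For (C), compute the functions $f_\gamma$ from
bijections in $V$ and use (B).
\end{proof}

The next definition will be applied in $V[G]$.

\begin{definition}\label{2.3}
\begin{enumerate}
\item A \emph{splitting} is a function $h:I\to\omega_1$ such that
$h^{-1}\{\xi\}$ is stationary for every $\xi<\omega_1$.
\item For a splitting $h$ and $\delta\in S^{\omega_2}_1$, let
\[
a_h(\delta)=\{\xi<\omega_1:\ (h^{-1}\{\xi\})^*\text{ reflects at }\delta\}.
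\]
\item $R_h$ is the set of all $r\subseteq\omega$ for which there are
$\delta,\delta'\in S^{\omega_2}_1$ such that $a_h(\delta)$ has order type
$\omega$ and
\[
r=\{n:\ \xi_{2n}\in a_h(\delta')\},
\]
where $\xi_0<\xi_1<\cdots$ enumerates $a_h(\delta)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{2.4}
There is a splitting $h\in V$. Any such $h$ is also a splitting in $V[G]$, and
$R_h^{V[G]}\subseteq V$.
\end{lemma}

\begin{proof}
By Ulam's theorem, $I$ can be partitioned in $V$ into $\aleph_1$ stationary
sets. They stay stationary by Lemma \ref{2.2}(B). By Lemma \ref{2.2}(B),(C),
each $a_h(\delta)$ is the same in $V$ and in $V[G]$, and so belongs to $V$.
Every member of $R_h$ is computed in an absolute way from two such sets.
\end{proof}

\begin{lemma}\label{2.5}
Suppose $V$ satisfies {\rm (I)} or {\rm (II)}. If $h$ is any splitting in
$V[G]$, then $\Pow(\omega)^V\subseteq R_h^{V[G]}$.
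\end{lemma}

\begin{proof}
Let $\dot h$ be a name for $h$ that every condition forces to be a function from
$I$ to $\omega_1$. In $V$, define
\[
S_{p,\xi}=\{\alpha\in I:\ p\Vdash\dot h(\alpha)=\xi\}
\qquad(p\in\mathbb C,\ \xi<\omega_1).
\]
For fixed $p$ these sets are pairwise disjoint. In $V[G]$ we have
\[
h^{-1}\{\xi\}=\bigcup_{p\in G}S_{p,\xi}.
\]
The left side is stationary and the union is countable. So for each $\xi$ there
is $p\in G$ such that $S_{p,\xi}$ is stationary, in $V[G]$ and therefore in $V$.
As there are uncountably many $\xi$, we can fix one $p\in G$ for which
\[
\Xi=\{\xi<\omega_1:\ S_{p,\xi}\text{ is stationary in }V\}
\]
is infinite. The set $\Xi$ belongs to $V$. Let $\xi_0<\xi_1<\cdots$ be its first
$\omega$ elements. This sequence belongs to $V$ as well.

We claim:
\begin{enumerate}
\item[$(*)$] for every infinite $u\subseteq\omega$ in $V$ there is
$\delta\in S^{\omega_2}_1$ such that, in $V[G]$,
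$a_h(\delta)=\{\xi_n:n\in u\}$.
\end{enumerate}
By Lemma \ref{1.7}(B), applied in $V$, some $\delta<\omega_2$ fits
$\{S_{p,\xi_n}^*:n\in u\}$. By Lemma \ref{2.2} it still does so in $V[G]$. Now
work in $V[G]$, and let $T_\xi=(h^{-1}\{\xi\})^*$. By Lemma \ref{1.7}(A) the
$T_\xi$ are pairwise disjoint. Since $p\in G$, the same lemma gives
$S_{p,\xi}^*\subseteq T_\xi$.

If $n\in u$, then $T_{\xi_n}$ includes $S^*_{p,\xi_n}$, so it reflects at
$\delta$. If $\xi\notin\{\xi_n:n\in u\}$, then $T_\xi$ is disjoint from
$\bigcup_{n\in u}S^*_{p,\xi_n}$. This union includes a club of $\delta$, so
$T_\xi$ does not reflect at $\delta$. This proves $(*)$.

Let $r\subseteq\omega$ belong to $V$. Apply $(*)$ to $u=\omega$ to get $\delta$,
and to
\[
u=\{2n:n\in r\}\cup\{2n+1:n<\omega\}
\]
to get $\delta'$. These two ordinals witness that $r\in R_h$.
\end{proof}

For $z\subseteq\omega$ let $(z)_n=\{m:2^n(2m+1)\in z\}$. The next lemma is the
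approximation property \cite{Ha03} in the case that we need. It holds in ZFC.

\begin{lemma}\label{2.6}
Let $A\in V[G]$ and $A\subseteq\Pow(\omega)^V$. Then $A\in V$ if and only if
\[
\{n:(z)_n\in A\}\in V\quad\text{for every } z\in\Pow(\omega)^V.
\]
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose $A\notin V$, and let $p_0\in G$
force that $\dot A$ is a set of reals of $V$ and is not in $V$. Work in $V$. For
each $p\leq p_0$ there is a real $x_p$ such that $p$ does not decide
``$x_p\in\dot A$''; otherwise $p$ would force $\dot A$ to equal a set in $V$.
Since $\mathbb C$ is countable, there is $z$ such that every $x_p$ is among the
$(z)_n$.

If $\{n:(z)_n\in A\}$ were equal to some $b\in V$, then a condition $p\leq p_0$
would force this equality. That condition would decide ``$x_p\in\dot A$'', a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2.1}]
By Lemmas \ref{2.4} and \ref{2.5}, the following holds in $V[G]$:
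\[
\Pow(\omega)^V=\bigcap\{R_h:\ h\text{ is a splitting}\}.
\]
The right side is defined by quantifying over subsets of $\kappa$, functions on
$I$, ordinals below $\omega_2$, subsets of such ordinals, and bijections from
$\omega_1$ onto them. Since $\aleph_1\leq\kappa\leq\cc$, all these objects lie
in $H(\cc^+)$. That structure also identifies $\omega_1$, $\kappa$, $I$ and the
ordinals below $\omega_2$ correctly. So we have a definition of
$\Pow(\omega)^V$ in $H(\cc^+)^{V[G]}$ without parameters.

Every set of reals of $V[G]$ belongs to $H(\cc^+)^{V[G]}$. Hence Lemma \ref{2.6}
turns this definition into one of $\Pow(\Pow(\omega))^V$.
\end{proof}

\begin{remark}\label{2.7}
Theorem \ref{2.1} needs some hypothesis. Let $V=L[d]$, with $d$ a Cohen real
over $L$, and let $V[G]=L[d][c]$. Suppose a formula defines
$\Pow(\omega)\cap L[d]$ there. Some condition $(p,q)$ of the product forces
this. Change $c$ and $d$ on finite sets so that they extend $p$ and $q$
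respectively, and use them in the opposite order. The extension is the same, and
the formula now defines $\Pow(\omega)\cap L[c]$, which is impossible.

This is not a counterexample to 7D, since $L[d]$ and $L[d][c]$ have the same
theory.
\end{remark}

\section{The monadic theory of $\omega_n$}

Fix $\lambda=\omega_n$, where $2\leq n<\omega$, and assume $F(\lambda)$. Write
$S_0,S_1$ for $S^\lambda_0,S^\lambda_1$. These two sets are monadically
definable in $(\lambda,<)$; see \cite[\S3]{Sh75}. So are the relations ``$X$ is
stationary'' and ``$X$ reflects at $\delta$''.

Let $X\equiv Y$ mean that $X\mathbin\triangle Y$ is not stationary. Suppose a
club $C$ is disjoint from $X\mathbin\triangle Y$, and $\delta\in S_1$ is a limit
point of $C$. Then $X$ reflects at $\delta$ if and only if $Y$ does. In
particular, a set that reflects at stationarily many points is stationary.

\begin{definition}\label{3.1}
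Let $W\subseteq S_1$.
\begin{enumerate}
\item A set $X\subseteq S_0$ is \emph{$W$-closed} if there is no $\delta\in W$
at which both $X$ and $S_0\setminus X$ reflect.
\item A \emph{$W$-atom} is a stationary $W$-closed set $X$ such that, for every
$W$-closed $Y$, either $X\cap Y$ or $X\setminus Y$ is not stationary.
\item $\At(W)$ is the set of $\equiv$-classes of $W$-atoms.
\item For $U\subseteq S_1$ and $P_1,\dots,P_k\subseteq S_0$, the relation
\emph{named by} $(U,\bar P)$ holds of the $W$-atoms $X_1,\dots,X_k$ if
\[
\{\delta\in U:\ X_l\cap P_l\text{ reflects at }\delta\text{ for }l=1,\dots,k\}
\]
is stationary.
\end{enumerate}
\end{definition}

All of this is expressible by monadic formulas. If two $W$-atoms have stationary
intersection, then they are $\equiv$-equivalent, by (2) applied to each of them.
By the remark before the definition, the condition in (4) depends only on the
$\equiv$-classes of the $X_l$. So a named relation is a relation on $\At(W)$.

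\begin{lemma}\label{3.2}
There is $W$ with $|\At(W)|\geq\lambda$.
\end{lemma}

\begin{proof}
Partition $S_0$ into stationary sets $A_i$ $(i<\lambda)$. Let $W$ be the set of
$\delta\in S_1$ such that some $A_i$ includes a club of $\delta$. As the $A_i$
are pairwise disjoint, each of them is $W$-closed.

Suppose $A_i\cap Y$ and $A_i\setminus Y$ are both stationary, where
$Y\subseteq S_0$. By Lemma \ref{1.4} some $\delta$ fits these two sets. Then
$\delta\in W$, and both $Y$ and $S_0\setminus Y$ reflect at $\delta$. So $Y$ is
not $W$-closed. Hence the $A_i$ are pairwise inequivalent $W$-atoms.
\end{proof}

\begin{lemma}\label{3.3}
For every $W\subseteq S_1$ and $k\geq1$, every $k$-place relation on $\At(W)$ of
power at most $\lambda$ is named.
\end{lemma}

\begin{proof}
Let $R$ be such a relation. List the classes that occur in its tuples without
repetition, with representatives $B_i$ $(i<\mu)$, where $\mu\leq\lambda$. We
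regard $R$ as a subset of $\mu^k$. Put
\[
A_i=B_i\setminus\Bigl((i+1)\cup\bigcup_{j<i}B_j\Bigr).
\]
Each $B_i\cap B_j$ with $j<i$ is nonstationary, and there are fewer than
$\lambda$ such $j$. So $A_i\equiv B_i$. The $A_i$ are pairwise disjoint, and
$\min A_i>i$.

Split each $A_i$ into stationary sets $A_i^1,\dots,A_i^k$. Let
$P_l=\bigcup_{i<\mu}A_i^l$, and let
\[
U=\{\delta\in S_1:\ \delta\text{ fits }\{A^1_{i_1},\dots,A^k_{i_k}\}
\text{ for some }(i_1,\dots,i_k)\in R\}.
\]
We show that $(U,\bar P)$ names $R$.

Suppose $(i_1,\dots,i_k)\in R$. The sets $A^l_{i_l}$ are pairwise disjoint, even
if some of the $i_l$ coincide. By Lemma \ref{1.4}, stationarily many $\delta$
fit them. Each such $\delta$ is in $U$, and every $A_{i_l}\cap P_l=A^l_{i_l}$
reflects at it. So the named relation holds of $B_{i_1},\dots,B_{i_k}$.

Conversely, suppose the named relation holds of the atoms $X_1,\dots,X_k$, and
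let $E\subseteq U$ be the stationary set in Definition \ref{3.1}(4). For
$\delta\in E$ choose $(i_1(\delta),\dots,i_k(\delta))\in R$ witnessing that
$\delta\in U$. The set $\bigcup_mA^m_{i_m(\delta)}$ includes a club of $\delta$,
and its intersection with $P_l$ is $A^l_{i_l(\delta)}$. As $X_l\cap P_l$
reflects at $\delta$, so does $X_l\cap A_{i_l(\delta)}$. In particular
$i_l(\delta)<\delta$.

By Fodor's lemma the tuple has a constant value $(i_1,\dots,i_k)\in R$ on a
stationary subset of $E$. Then each $X_l\cap A_{i_l}$ reflects at stationarily
many points, so it is stationary. Hence $X_l\equiv B_{i_l}$ for every $l$, and
the tuple of classes of $X_1,\dots,X_k$ is in $R$.
\end{proof}

Let $\mathcal M_W$ be the structure for second-order logic whose individuals are
the members of $\At(W)$ and whose relation variables range over the named
relations. Truth in $\mathcal M_W$ translates effectively into monadic truth in
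$(\lambda,<)$, with $W$ as a parameter. An individual variable becomes a
variable for $W$-atoms, equality becomes $\equiv$, and a $k$-place relation
variable becomes a tuple $(U,P_1,\dots,P_k)$.

We have not bounded the size of $\At(W)$, so $\mathcal M_W$ may lack some large
relations. The next lemma lets us ignore this.

\begin{lemma}\label{3.4}
For each $m\leq n$ there is a second-order formula $\chi_m(S)$ such that, for
every $W$ and every named subset $S$ of $\At(W)$,
\[
\mathcal M_W\models\chi_m(S)\iff|S|\leq\aleph_m.
\]
\end{lemma}

\begin{proof}
Let $\chi_0(S)$ say that some relation orders $S$ linearly, so that every
nonempty subset of $S$ has a least element and every element except the least
has an immediate predecessor. All countable subsets are named, so such an order
really is a well-order. Its type is at most $\omega$.

Let $\chi_{m+1}(S)$ say that some relation orders $S$ linearly, so that the
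predecessors of each element are included in a set satisfying $\chi_m$. A linear
order in which every element has at most $\aleph_m$ predecessors has power at
most $\aleph_{m+1}$. By induction, $\chi_m(S)$ implies $|S|\leq\aleph_m$.

Conversely, if $|S|\leq\aleph_m\leq\lambda$, order $S$ in type $|S|$. This order
and its initial segments are named, by Lemma \ref{3.3}. So $\chi_m(S)$ holds,
again by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0.3}]
Given a sentence $\varphi$ of pure second-order logic, let $\varphi^S$ be the
result of restricting its individual quantifiers to $S$. Let $\varphi'$ be the
monadic sentence which says that, for some $W\subseteq S_1$,
\[
\mathcal M_W\models
(\exists S)\bigl[\chi_n(S)\wedge\neg\chi_{n-1}(S)\wedge\varphi^S\bigr].
\]
By Lemma \ref{3.4} the first two conjuncts hold exactly when $|S|=\lambda$. For
such an $S$, every relation on $S$ is named, by Lemma \ref{3.3}. So
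$\mathcal M_W\models\varphi^S$ if and only if $\varphi\in\Th^2(\lambda)$. By
Lemmas \ref{3.2} and \ref{3.3}, some $W$ has a named set $S$ of power $\lambda$.
Therefore $(\lambda,<)\models\varphi'$ if and only if
$\varphi\in\Th^2(\lambda)$.

For the reverse reduction, note that on a set of power $\aleph_n$ second-order
logic can say that a relation is a well-order of type $\omega_n$.
\end{proof}

\section{The monadic theory of the real order}

We use the following theorem of ZFC. Under CH it is due to Gurevich and Shelah
\cite{GS84}.

\begin{theorem}[Shelah \cite{Sh88}]\label{4.1}
There is a recursive map $\psi\mapsto\psi^\circ$, from sentences of pure
second-order logic to monadic sentences of order, such that
$(\R,<)\models\psi^\circ$ if and only if $\mathbb C$ forces that a set of power
$2^{\aleph_0}$ satisfies $\psi$.
\end{theorem}

We also use a standard coding fact. The following three theories are many-one
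reducible to one another, by maps that ZFC proves correct:
\begin{enumerate}
\item[(a)] $\Th^2(\cc)$;
\item[(b)] third-order arithmetic, that is, the theory of
$(\omega,\Pow(\omega),\Pow(\Pow(\omega)),+,\cdot,\in)$;
\item[(c)] the first-order theory of $(H(\cc^+),\in)$.
\end{enumerate}
Here the members of $H(\cc^+)$ are coded by well-founded extensional relations
on sets of reals. The same maps work in $V[G]$.

\begin{proof}[Proof of Theorem \ref{0.2}]
Let $\varphi$ be a sentence of third-order arithmetic. Rewrite it in the
language of set theory. Let its number quantifiers range over $\omega$, and let
its other quantifiers range over the two classes defined by the formulas of
Theorem \ref{2.1}. Call the result $\varphi_1$. For every generic $G$,
\[
\varphi\text{ is true in }V\iff H(\cc^+)^{V[G]}\models\varphi_1.
\]
Let $\varphi_2$ be the sentence of pure second-order logic that corresponds to
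$\varphi_1$ under the reduction of (c) to (a). If $\varphi$ is true, then
$\mathbb C$ forces that $\cc$ satisfies $\varphi_2$. If $\varphi$ is false, then
$\mathbb C$ forces the opposite. By Theorem \ref{4.1},
\[
\varphi\text{ is true}\iff(\R,<)\models\varphi_2^\circ.
\]
The map $\varphi\mapsto\varphi_2^\circ$ is recursive. So third-order arithmetic,
and with it $\Th^2(\cc)$, is many-one reducible to $\MTh(\R)$.

Conversely, a second-order formula says that a relation is a complete separable
dense order without endpoints. This reduces $\MTh(\R)$ to $\Th^2(\cc)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0.1}]
By Theorem \ref{1.3}, MM gives $F(\omega_2)$ and $\cc=\aleph_2$. By Theorems
\ref{0.2} and \ref{0.3}, both $\MTh(\R)$ and $\MTh(\omega_2)$ are then many-one
equivalent to $\Th^2(\cc)$. Adding tautological conjuncts makes each reduction
one-one. Myhill's isomorphism theorem finishes the proof.
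\end{proof}

The same degree is attained by the other theories that naturally go with the
real order. Call an order \emph{short} if it embeds neither $\omega_1$ nor
$\omega_1^*$.

\begin{conclusion}\label{4.2}
Under {\rm (I)} or {\rm (II)}, and in particular under MM, each of the following
is recursively isomorphic to $\Th^2(2^{\aleph_0})$:
\begin{enumerate}
\item[(A)] the monadic theory of the class of orders of power at most
$2^{\aleph_0}$;
\item[(B)] the monadic theory of the class of short orders;
\item[(C)] the monadic theory of the tree $2^{\leq\omega}$, with the initial
segment relation and the lexicographic order.
\end{enumerate}
\end{conclusion}

\begin{proof}
Every short order has power at most $\cc$, by the Erd\H os--Rado theorem. The
two classes and the tree are second-order definable on a set of power $\cc$. So
all three theories reduce to $\Th^2(\cc)$.

For the other direction we use an observation of Litman, recorded in
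\cite[\S7]{Sh75}. Call an order a \emph{line} if it is nonempty, complete and
dense, with no endpoints. Every line has a suborder isomorphic to $\R$, and
every line that is a suborder of $\R$ is isomorphic to $\R$. For a monadic
sentence $\theta$, let $\theta^+$ say that every suborder which is a line has a
suborder which is a line and satisfies $\theta$.

If $\R\models\theta$, then every order satisfies $\theta^+$. If
$\R\not\models\theta$, then $\theta^+$ fails in every order that embeds $\R$.
Both classes contain $\R$, and the lexicographic order on $2^{\leq\omega}$
embeds $\R$. So $\theta\mapsto\theta^+$ reduces $\MTh(\R)$ to each of the three
theories. Now apply Theorem \ref{0.2}, and use Myhill's theorem as before.
\end{proof}

\end{document}
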